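\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\SR}{\mathsf{SR}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cup products in four-dimensional toric orbifolds]
{A short proof of the cup product formula for four-dimensional toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, So and Song determined the integral cohomology ring of every $4$-dimensional toric orbifold that has a smooth fixed point. We give an elementary proof of their theorem. The degree two generators are pulled back along explicit maps to $\CP$, and each structure constant is a product of two winding numbers at the smooth fixed point.
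\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A toric orbifold $X(P,\lambda)$ is built from the product of a simple polytope $P$ and a torus by collapsing one circle subgroup over each facet. The circles are prescribed by a \emph{characteristic function} $\lambda$, and one would like to read off the cohomology ring from the pair $(P,\lambda)$.

Davis and Januszkiewicz~\cite{DJ} did this for smooth $X(P,\lambda)$, whose cohomology is a quotient of the Stanley--Reisner ring of $P$. In the singular case their description is only valid rationally. If the odd cohomology vanishes, an integral description is provided by the \emph{weighted Stanley--Reisner ring} of~\cite{BSS,DKS}, but it does not come with a basis or a multiplication table. Fu, So and Song~\cite{FSS} found both in dimension four, in the presence of a smooth fixed point.

To state their result, let $P$ be a polygon with vertices $v_1,\ldots,v_{n+2}$ in cyclic order, and let $E_k$ be the edge from $v_k$ to $v_{k+1}$, where $v_{n+3}=v_1$. Put $\lambda(E_k)=(a_k,b_k)$. The vertex $v_{n+2}$ is called \emph{smooth} if the vectors on its two edges form a basis of $\Z^2$. Taking them as the standard basis gives
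\begin{equation}\label{eq_normal}
\lambda(E_{n+1})=(1,0)\quad\text{and}\quad\lambda(E_{n+2})=(0,1).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{FSS}}]\label{thm_main}
Suppose that the characteristic function of a $4$-dimensional toric orbifold $X(P,\lambda)$ satisfies~\eqref{eq_normal}. Then $\tilde H^*(X(P,\lambda);\Z)$ is free abelian on classes $u_1,\ldots,u_n$ of degree $2$ and a class $v$ of degree $4$, with
\begin{equation}\label{eq_main}
u_i\cup u_j=a_ib_j\,v\qquad\text{for }1\leq i\leq j\leq n.
\end{equation}
\end{theorem}

The additive statement was known earlier (see for instance~\cite{KMZ}). The proof of~\eqref{eq_main} in~\cite{FSS} develops toric morphisms, their liftings to moment-angle manifolds, and their effect on weighted Stanley--Reisner rings. Two shorter routes have since appeared. So and Song~\cite{SS} obtain the basis $u_1,\ldots,u_n$ from a lattice computation, which rests on the description of integral equivariant cohomology in~\cite{BSS,DKS}. Masuda~\cite{Mas} obtains~\eqref{eq_main} with real coefficients by computing the intersection matrix of the characteristic suborbifolds and inverting it, using orbifold Poincar\'e duality and equivariant Gysin maps. For toric surfaces, this inverse relation is the subject of~\cite{FSS_bases}.

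In this paper we prove Theorem~\ref{thm_main} from the definition of $X(P,\lambda)$. We use only excision, the exact sequence of a pair, relative cup products, and the ring $H^*(\CP)$. No equivariant cohomology, duality or Stanley--Reisner presentation is involved. We write down maps $f_i\colon X(P,\lambda)\to\CP$ and let $u_i$ be the pullback of a generator. For $i\leq j$, the preimage of one coordinate line under $f_i$ meets the preimage of another under $f_j$ only in the smooth fixed point. The product $u_i\cup u_j$ can therefore be computed near that point, where the two relevant coordinates have winding numbers $a_i$ and $b_j$.

Several ingredients have precedents. The decomposition of $X(P,\lambda)$ in Section~\ref{sec_prelim} is that of~\cite{BSS,FSS_homotopy} and~\cite[Example 5.1]{FSS}. When $a_ib_i\neq0$, the map $f_i$ is a closed-form counterpart of an edge-contraction followed by a rescaling in~\cite[Section 4]{FSS}. The two preimages above have algebraic counterparts in the last step of~\cite[Section 6]{FSS}, where $u_i$ and $u_j$ are rewritten using disjoint sets of variables. Localizing a cup product at an intersection point is classical: it is used for projective spaces in~\cite[Section 3.2]{Hat}, and it is closely related to the description of the Hopf invariant by linking numbers~\cite{Hopf,Ste}. What we contribute is the uniform formula for $f_i$ and the proof that results from it.

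The paper has three further sections. Section~\ref{sec_prelim} computes the cohomology groups, Section~\ref{sec_basis} constructs the basis, and Section~\ref{sec_proof} proves~\eqref{eq_main}. Appendix~\ref{sec_appendix}, which the proof does not use, shows that our basis is exactly the \emph{algebraic cellular basis} of~\cite{FSS}.

\section{Preliminaries}\label{sec_prelim}

Cohomology is singular, with integer coefficients. For a closed subset $Z$ of a space $M$ we write $H^*(M\,|\,Z)=H^*(M,M\setminus Z)$. If $Z$ and $Z'$ are closed, there is a relative cup product
\[
H^p(M\,|\,Z)\otimes H^q(M\,|\,Z')\longrightarrow H^{p+q}(M\,|\,Z\cap Z'),
\]
which is natural and lifts the cup product of $H^*(M)$; see~\cite[Section 3.2]{Hat}.

\subsection{Toric orbifolds}
A \emph{characteristic function} on $P$ assigns a primitive vector $(a_k,b_k)\in\Z^2$ to each edge $E_k$, so that adjacent edges receive linearly independent vectors. Let $T_k=\{(s^{a_k},s^{b_k})\mid s\in S^1\}\subset T^2$. The \emph{toric orbifold}
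\[
X=X(P,\lambda)=(P\times T^2)/_\sim
\]
is obtained by replacing $\{x\}\times T^2$ with $\{x\}\times T^2/T_k$ when $x$ is interior to $E_k$, and with a point when $x$ is a vertex. We denote its points by $[x,t]$, where $t=(t_1,t_2)$, and the projection to $P$ by $\pi$. We assume~\eqref{eq_normal} throughout.

For $1\leq i\leq n$, consider the following arcs in $\partial P$ (see Figure~\ref{fig_arcs}):
\[
C=E_1\cup\cdots\cup E_n,\quad
A_i=E_{n+2}\cup E_1\cup\cdots\cup E_{i-1},\quad
B_i=E_{i+1}\cup\cdots\cup E_{n+1}.
\]
Since $A_i$ runs from $v_{n+2}$ to $v_i$ and $B_j$ runs from $v_{j+1}$ to $v_{n+2}$, we have
\begin{equation}\label{eq_arcs}
A_i\cap B_j=\{v_{n+2}\}\qquad\text{for }i\leq j.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.7]
\draw[fill=yellow!30] (0,0)--(1,0) arc (0:90:1)--cycle;
\draw[blue, ultra thick] (0,0)--(1,0) arc (0:22:1);
\draw[red, ultra thick] (0,0)--(0,1) arc (90:68:1);
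\fill (0,0) circle (0.018);
\foreach \ang in {0,22,37,53,68,90} {\fill (\ang:1) circle (0.018);}
\node[below left] at (0,0) {\scriptsize$v_{n+2}$};
\node[below right] at (1,0) {\scriptsize$v_1$};
\node[above left] at (0,1) {\scriptsize$v_{n+1}$};
\node at (20:1.1) {\scriptsize$v_i$};
\node at (70:1.1) {\scriptsize$v_{j+1}$};
\node at (30:1.1) {\scriptsize$E_i$};
\node at (59:1.1) {\scriptsize$E_j$};
\node[below] at (0.5,0) {\scriptsize$E_{n+2}$};
\node[left] at (0,0.5) {\scriptsize$E_{n+1}$};
\node[blue] at (0.75,0.12) {$A_i$};
\node[red] at (0.14,0.75) {$B_j$};
\end{tikzpicture}
\caption{The polygon $P$ as a quarter disk. The curved side is $C$.}
\label{fig_arcs}
\end{figure}

\subsection{Cohomology groups}
As $(a_k,b_k)$ is primitive, the character $\chi_k(t)=t_1^{b_k}t_2^{-a_k}$ identifies $T^2/T_k$ with $S^1$. So $S_k=\pi^{-1}(E_k)$ is the cylinder $E_k\times S^1$ with each end collapsed to a point, that is, a $2$-sphere. The space $Y=\pi^{-1}(C)=S_1\cup\cdots\cup S_n$ is a chain of spheres, each meeting the next in one point.

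Identify $P$ homeomorphically with $\{(r_1,r_2)\in\R^2_{\geq0}\mid r_1^2+r_2^2\leq1\}$, so that $E_{n+1}=\{r_1=0\}$ and $E_{n+2}=\{r_2=0\}$. The map $((r_1,r_2),t)\mapsto(r_1t_1,r_2t_2)$ is a quotient map from $P\times T^2$ onto the unit ball $D^4\subset\C^2$. By~\eqref{eq_normal}, its identifications are the ones prescribed by $E_{n+1}$ and $E_{n+2}$. Hence $X$ is a quotient of $D^4$ in which only boundary points are identified, and $\partial D^4$ maps onto $Y$. We regard the open ball $U\subset\C^2$ as the open subset $X\setminus Y$ of $X$. Its center $0$ is $\pi^{-1}(v_{n+2})$.

\begin{lemma}\label{lem_groups}
The reduced cohomology of $X$ is concentrated in degrees $2$ and $4$, and the natural maps
\[
H^2(X)\longrightarrow\bigoplus_{k=1}^nH^2(S_k)
\qquad\text{and}\qquad
H^4(U\,|\,0)\longleftarrow H^4(X\,|\,0)\longrightarrow H^4(X)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Radial deformation in $D^4$ retracts $X\setminus\{0\}$ onto $Y$, whose reduced cohomology is $\bigoplus_{k=1}^n H^2(S_k)$. By excision $H^*(X\,|\,0)\cong H^*(U\,|\,0)$, which is $\Z$ in degree $4$ and zero otherwise. The lemma now follows from the exact sequence of $(X,X\setminus\{0\})$.
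\end{proof}

\section{Cellular bases}\label{sec_basis}

Let $[w_0:w_1:w_2]$ be homogeneous coordinates on $\CP$, let $L_k$ be the line $\{w_k=0\}$, and fix a generator $h\in H^2(\CP)$. Write $d$ for Euclidean distance in $P$.

\subsection{The degree two classes}

\begin{dfn}\label{dfn_u}
For $1\leq i\leq n$, define $f_i\colon X\to\CP$ by
\[
f_i([x,t])=\big[\,d(x,C)\;:\;d(x,B_i)\,t_1^{b_i}\;:\;d(x,A_i)\,t_2^{a_i}\,\big],
\]
and put $u_i=f_i^*h\in H^2(X)$.
\end{dfn}

\begin{lemma}\label{lem_u}
The maps $f_i$ are well defined and continuous, and $\{u_1,\ldots,u_n\}$ is a basis of $H^2(X)$.
\end{lemma}

\begin{proof}
By~\eqref{eq_arcs} the arcs $C$, $B_i$ and $A_i$ have no common point, so the formula defines a continuous map on $P\times T^2$. We check that it respects the identifications.
\begin{itemize}
\item Over a vertex, or over $E_k$ with $k\leq n$ and $k\neq i$, two of the three coordinates vanish. The value is then a coordinate point, independent of $t$.
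\item Over $E_i$ the first coordinate vanishes, and $(s^{a_i},s^{b_i})\in T_i$ multiplies both of the others by $s^{a_ib_i}$.
\item Over $E_{n+1}\subset B_i$ the coordinate containing $t_1$ vanishes, and $T_{n+1}$ changes only $t_1$. The same holds over $E_{n+2}\subset A_i$ for $t_2$ and $T_{n+2}$.
\end{itemize}
Thus $f_i$ descends to $X$.

By the first item, $f_i$ is constant on $S_k$ for $k\leq n$ and $k\neq i$, so $u_i|_{S_k}=0$. The sphere $S_i$ is mapped to $L_0\cong\C\cup\{\infty\}$ by
\[
\frac{w_1}{w_2}=\frac{d(x,B_i)}{d(x,A_i)}\,\chi_i(t).
\]
The ratio of distances is a map $E_i\to[0,\infty]$ that sends $v_i$ to $\infty$ and $v_{i+1}$ to $0$, so it is homotopic to a homeomorphism relative to the endpoints. Hence $f_i\colon S_i\to L_0$ is homotopic to a homeomorphism, and $u_i|_{S_i}$ generates $H^2(S_i)$. By Lemma~\ref{lem_groups}, the $u_i$ form a basis.
\end{proof}

\subsection{The degree four class}
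For $k=1,2$ the complement $\CP\setminus L_k$ is contractible, so $h$ has a unique lift $h_k\in H^2(\CP\,|\,L_k)$. Identify $\C^2$ with the chart $\{w_0\neq0\}$ by $(z_1,z_2)\mapsto[1:z_1:z_2]$, and let $\iota\colon U\to\C^2\subset\CP$ be the inclusion. Put
\[
Z_k=\{z\in U\mid z_k=0\}\qquad\text{and}\qquad\omega_k=\iota^*h_k\in H^2(U\,|\,Z_k).
\]
The lines $L_1$ and $L_2$ meet only at $0$. The class $h_2\cup h_1\in H^4(\CP\,|\,0)\cong\Z$ maps to the generator $h^2$ of $H^4(\CP)$, so it is itself a generator. By excision, $\omega_2\cup\omega_1$ generates $H^4(U\,|\,0)$.

\begin{dfn}\label{dfn_v}
Let $v$ be the generator of $H^4(X)$ that corresponds to $\omega_2\cup\omega_1$ under the isomorphisms of Lemma~\ref{lem_groups}.
\end{dfn}

\section{Proof of the main theorem}\label{sec_proof}

The formula for $f_i$ shows that $f_i^{-1}(L_1)=\pi^{-1}(B_i)$ and $f_i^{-1}(L_2)=\pi^{-1}(A_i)$. Therefore $u_i$ has the two lifts
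\[
f_i^*h_1\in H^2(X\,|\,\pi^{-1}(B_i))\qquad\text{and}\qquad f_i^*h_2\in H^2(X\,|\,\pi^{-1}(A_i)).
\]
Note that $\pi^{-1}(B_i)\cap U=Z_1$ and $\pi^{-1}(A_i)\cap U=Z_2$.

\begin{lemma}\label{lem_winding}
We have $(f_i^*h_1)|_U=b_i\,\omega_1$ and $(f_i^*h_2)|_U=a_i\,\omega_2$.
\end{lemma}

\begin{proof}
Since $d(x,C)>0$ on $U$, both $f_i$ and $\iota$ give maps of pairs
\[
(U,\,U\setminus Z_1)\longrightarrow(\C^2,\,\C^*\times\C).
\]
As $U$ and $\C^2$ are contractible, the connecting homomorphisms identify $H^2$ of these pairs naturally with $H^1$ of $U\setminus Z_1$ and of $\C^*\times\C$. The function $z_1/|z_1|$ is a homotopy equivalence from each of these two spaces to $S^1$. Under these equivalences $\iota$ becomes the identity and $f_i$ becomes $t_1\mapsto t_1^{b_i}$. So $f_i^*=b_i\,\iota^*$ on $H^2(\C^2,\C^*\times\C)$. Applying this to the restriction of $h_1$ gives the first equality. The second follows in the same way from the coordinate $z_2$.
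\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemmas~\ref{lem_groups} and~\ref{lem_u} and Definition~\ref{dfn_v}, $\tilde H^*(X)$ is free on $u_1,\ldots,u_n,v$. Let $i\leq j$. By~\eqref{eq_arcs} we have $\pi^{-1}(A_i)\cap\pi^{-1}(B_j)=\{0\}$, so $u_i\cup u_j$ is the image of
\[
f_i^*h_2\cup f_j^*h_1\in H^4(X\,|\,0).
\]
By Lemma~\ref{lem_winding}, this class restricts to $a_ib_j\,\omega_2\cup\omega_1$ in $H^4(U\,|\,0)$. Hence $u_i\cup u_j=a_ib_j\,v$.
\end{proof}

\begin{eg}
Let $P$ be a quadrilateral with $\lambda(E_1)=(2,3)$ and $\lambda(E_2)=(3,-2)$. The product $u_1\cup u_2$ is computed from the coordinate $d(x,E_4)\,t_2^{2}$ of $f_1$ and the coordinate $d(x,E_3)\,t_1^{-2}$ of $f_2$. They vanish together only over $v_4$, and their winding numbers are $2$ and $-2$. So $u_1\cup u_2=-4v$. Likewise $u_1^2=6v$ and $u_2^2=-6v$.
\end{eg}

\begin{remark}
The linear independence of adjacent characteristic vectors was never used. The same proof therefore gives Theorem~\ref{thm_main} for the \emph{degenerate toric spaces} of~\cite[Section 5.2]{FSS} that satisfy~\eqref{eq_normal}.
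\end{remark}

\appendix

\section{Comparison with the algebraic cellular basis}\label{sec_appendix}

The basis in~\cite{FSS} is described by polynomials, and we show here that it agrees with ours. Let
\[
\SR(P)=\Z[y_1,\ldots,y_{n+2}]\big/\big\langle y_{k_1}\cdots y_{k_r}\mid E_{k_1}\cap\cdots\cap E_{k_r}=\emptyset\big\rangle
\]
be the Stanley--Reisner ring. It is the equivariant cohomology of the moment-angle manifold $\mathcal Z_P$~\cite[Theorem 4.8]{DJ}, so the quotient map $\mathcal Z_P\to X$ induces a homomorphism $\kappa^*\colon H^*_{T^2}(X)\to\SR(P)$. The \emph{algebraic cellular basis}~\cite[Definition 6.1]{FSS} consists of the images in $H^*(X)$ of the equivariant classes that $\kappa^*$ sends to
\[
p_i=\sum_{k=1}^{i}a_kb_i\,y_k+\sum_{k=i+1}^{n}a_ib_k\,y_k\quad(1\leq i\leq n)
\qquad\text{and}\qquad y_{n+1}y_{n+2}.
\]
To fix signs, we take the generators $x_1,x_2\in H^2(BT^2)$ and the $y_k$ to be the first Chern classes of the coordinate characters. We take $h=c_1(\gamma)$, where $\gamma$ is the tautological line bundle over $\CP$.

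\begin{prop}
The classes $u_i$ and $v$ of Definitions~\ref{dfn_u} and~\ref{dfn_v} have lifts $\tilde u_i,\tilde v\in H^*_{T^2}(X)$ with $\kappa^*\tilde u_i=p_i$ and $\kappa^*\tilde v=y_{n+1}y_{n+2}$.
\end{prop}

\begin{proof}
Restricting an element of $\SR(P)$ to a vertex $E_l\cap E_m$ means setting all variables other than $y_l$ and $y_m$ to zero. An element is determined by these restrictions, since every nonzero monomial survives at some vertex. By naturality, if $\xi\in H^*_{T^2}(X)$ restricts to $\varphi(x_1,x_2)$ at the fixed point over $E_l\cap E_m$, then $\kappa^*\xi$ restricts to $\varphi(a_ly_l+a_my_m,\,b_ly_l+b_my_m)$.

Let $T^2$ act on $\C^3$ through the characters $(1,t_1^{b_i},t_2^{a_i})$. Then $f_i$ is equivariant, and we let $\tilde u_i$ be the equivariant first Chern class of $f_i^*\gamma$. The fixed point over $v_k$ is mapped to $[0:1:0]$ for $k\leq i$, to $[0:0:1]$ for $i<k\leq n+1$, and to $[1:0:0]$ for $k=n+2$. So $\tilde u_i$ restricts there to $b_ix_1$, $a_ix_2$ and $0$, respectively. Since $a_{n+2}=b_{n+1}=0$, the elements $\kappa^*\tilde u_i$ and $p_i$ agree at every vertex.

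Each $-h_k$ is the Thom class of the line $L_k$, so $\omega_2\cup\omega_1$ is the Thom class of $0\in U\subset\C^2$. Let $\tilde v$ be the image in $H^4_{T^2}(X)$ of the equivariant Thom class in $H^4_{T^2}(U\,|\,0)\cong H^4_{T^2}(X\,|\,0)$. It lifts $v$, and it restricts to $x_1x_2$ at $0$ and to zero at the other fixed points. By~\eqref{eq_normal}, $\kappa^*\tilde v$ and $y_{n+1}y_{n+2}$ agree at every vertex.
\end{proof}

\end{document}
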